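\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{SA}[theorem]{Standing Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Robust Market Convergence: The Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

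\begin{abstract}
Discrete time market models with parameter uncertainty are known to converge to diffusion models with drift and volatility uncertainty. We determine the speed of this convergence. For Lipschitz coefficients and innovations with exponential moments, the Hausdorff--Wasserstein distance between the uncertainty sets is at most of order $h^{1/3}$ in the time step $h$, up to logarithms, and the exponent $1/3$ is optimal. Neither convexity nor ellipticity is needed. For Gaussian innovations the optimal order is $\sqrt{h\log(1/h)}$. As an application, we raise the order of approximation by piecewise constant policies in stochastic control from $1/4$ to $1/2$.
\end{abstract}
\maketitle

\section{Introduction}

A robust market model describes prices by a set of laws. Such uncertainty sets are used in discrete time, following Bouchard and Nutz \cite{BN}, and in continuous time, following Peng \cite{Peng}. Criens \cite[Theorem~2.7]{Criens} linked the two settings. He proved that, for Lipschitz coefficients and a convex domain of uncertainty, consistent discrete models converge to their diffusion counterpart in the Hausdorff sense. His proof uses compactness and gives no rate. A rate is what one needs in order to compute superhedging prices, or to judge a diffusion as a model for trading on a given grid.

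Let us describe the models. The continuous model $\sC$ consists of the laws of continuous semimartingales $X$ whose drift and covariance rate lie in the convex hull of
\[
\Theta(X_t)=\{(b(\lambda,X_t),\sigma\sigma^*(\lambda,X_t)):\lambda\in\Lambda\}.
\]
The discrete model $\sD^h$ consists of the laws of the interpolated chains
\[
X^h_{(k+1)h}=X^h_{kh}+h\,b(\lambda_k,X^h_{kh})+\sqrt h\,\sigma(\lambda_k,X^h_{kh})\,\eta_k+\text{remainder}
\]
with non-randomized feedback actions $\lambda_k$. The innovation $\eta_k$ is standardized, and its law may depend on the action and the state in any measurable way.

Let $\mathsf h$ be the Hausdorff distance built from the Wasserstein distance for the uniform norm. Our main result states that, up to the consistency error of the scheme,
\[
\mathsf h(\sD^h,\sC)\le C\,h^{1/3}\log^C(1/h).
\]
The same bound holds for worst-case expectations of Lipschitz path-dependent payoffs. We show that $1/3$ cannot be improved, even for constant coefficients and i.i.d.\ bounded innovations. This is an effect of the uncertainty, because a single random walk on the line is within $C\sqrt h\log(1/h)$ of Brownian motion \cite{KMT}. For Gaussian innovations we obtain the optimal order $\sqrt{h\log(1/h)}$.

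We now compare this with earlier rates, which concern value functions. All orders refer to the time step. For path-dependent payoffs and controlled volatility, Dolinsky \cite{Dol} and Tan \cite{Tan} reached the order $1/8$. The recent paper \cite{BCLR} gives $1/4$ for the Euler scheme in a path-dependent mean field setting with uncontrolled volatility. For degenerate Markovian problems, the method of Barles and Jakobsen \cite{BJ} gives $1/4$ on one side and $1/10$ on the other for general monotone schemes, and $1/4$ is known on both sides for semi-Lagrangian schemes \cite{DJ}. In Peng's central limit theorem the known order is $1/6$, or $1/4$ if the third moments vanish \cite{Kr20,BJKL}. Song \cite{Song} has $1/2$ up to a logarithm in the non-degenerate one-dimensional case, which we do not improve. For piecewise constant policies, Krylov \cite{Kr99} proved $1/6$, and Jakobsen, Picarelli and Reisinger \cite{JPR} proved $1/4$.

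Our proofs construct couplings. They start from the fact that a continuous martingale becomes Gaussian once its bracket is completed to a prescribed value. This is a form of Knight's theorem \cite{Kn}; see \cite{EMZ} for its role in central limit theorems. We use it to run a small hidden Gaussian \emph{stock}. The process to be approximated withdraws its increments from the stock, and the approximating process refills it. The distance between the two processes is then the size of the stock.

For the upper part, where a diffusion follows a chain, a linear feedback keeps the stock at variance about $h^{2/3}$. The lower part is harder, because the chain must refill the stock with exactly Gaussian vectors. We achieve this by holding back some of its steps on a dyadic hierarchy of scales. Several auxiliary devices are borrowed: the rounding argument of B\'ar\'any and Grinberg \cite{BG}, online leverage scores \cite{CMP}, the exponential potentials of \cite{AW,Pin}, and purification in the spirit of \cite{DWW}.

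Section~\ref{s:main} contains the setting and the main results, and Section~\ref{s:app} two applications. Section~\ref{s:tools} collects tools. The error bounds are proved in Sections~\ref{s:proof} and~\ref{s:supply}, and their optimality in Section~\ref{s:sharp}.

\section{The Rate of Convergence}\label{s:main}

\subsection{The Coefficients and Assumptions}

Fix $m,r\in\mathbb N$ and a compact metric space $\Lambda$ of actions.

\begin{SA}\label{sa1}
The functions $b:\Lambda\times\R^m\to\R^m$ and $\sigma:\Lambda\times\R^m\to\R^{m\times r}$ are bounded and continuous. They are Lipschitz in the second variable, uniformly in the first. We write $a=\sigma\sigma^*$.
\end{SA}

As in \cite{Criens}, the discrete state consists of $r$ driver coordinates and $m$ price coordinates. Let $\Pi_h(\lambda,y,dy')$ be a Borel transition kernel on $\R^r\times\R^m$. Consider one transition from $y=(w,x)$ to $y'=(w',x')$ under the action $\lambda$.

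\begin{SA}\label{sa2}
The vector $w'$ has an invertible covariance matrix. For a constant $K$ independent of $(h,\lambda,y)$, the \emph{innovation} $\eta=\operatorname{Cov}(w')^{-1/2}(w'-Ew')$ satisfies $Ee^{|\eta|/K}\le2$.
\end{SA}

We define the remainder $\rho$ and the \emph{consistency error} $\epsilon_h$ by
\[
x'-x=h\,b(\lambda,x)+\sqrt h\,\sigma(\lambda,x)\eta+\rho,\qquad
\epsilon_h=\sup_{\lambda,y}\Big(\frac{|E\rho|}h+\Big(\frac{E|\rho|^2}h\Big)^{1/2}\Big).
\]
If $\eta$ is standard normal for all $(\lambda,y)$, we speak of the \emph{Gaussian case}.

\begin{example}
The robust Cox--Ross--Rubinstein model \cite[Example~2.6]{Criens} has $\epsilon_h=0$, for any noise with an exponential moment. The binomial model \cite[Example~2.10]{Criens}, whose probabilities depend on the state, has $\epsilon_h=O(\sqrt h)$.
\end{example}

\subsection{The Two Frameworks}

Let $\sC(x)$ be the set of laws on $C(\R_+;\R^m)$ under which the coordinate process $X$ is a semimartingale that starts at $x$ and has absolutely continuous characteristics, with densities in the convex hull of $\Theta(X_t)$. If the sets $\Theta(\cdot)$ are convex, this is the continuous model of \cite{Criens}.

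A \emph{feedback chain} started at $x$ is a process with $Y_0=(0,x)$ and transition laws $\Pi_h(\lambda_k,Y_k,\cdot)$, where $\lambda_k$ is a Borel function of $Y_0,\dots,Y_k$. Let $X^h$ be the linear interpolation of its price coordinates on the grid $h\mathbb Z_+$. The set of all laws of $X^h$ is denoted by $\sD^h(x)$. It need not be convex.

We use the horizon $1$; other horizons follow by scaling. With $\|\omega\|_\infty=\sup_{t\le1}|\omega_t|$, put
\[
\mathsf w(P,Q)=\inf\big\{(E\|X-X'\|_\infty^2)^{1/2}:X\sim P,\ X'\sim Q\big\},
\]
and let $\mathsf h$ be the associated Hausdorff distance between sets of laws.

\subsection{The Main Results}

Throughout, $\ell=\log(1/h)$. The constants $c,C>0$ depend only on $m$, $r$, $K$ and the bounds in Standing Assumption~\ref{sa1}, and $h$ is small in terms of these.

\begin{theorem}\label{t:main}
Let $x,y\in\R^m$ and put $e=\epsilon_h+|x-y|$.
\begin{enumerate}
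\item[(i)] We have $\mathsf h(\sD^h(y),\sC(x))\le C(h^{1/3}\ell^C+e)$. In particular, if $\varphi$ is $1$-Lipschitz for $\|\cdot\|_\infty$, then
\begin{equation}\label{e:val}
\Big|\sup_{P\in\sD^h(y)}E^P[\varphi]-\sup_{Q\in\sC(x)}E^Q[\varphi]\Big|\le C(h^{1/3}\ell^C+e).
\end{equation}
\item[(ii)] In the Gaussian case, $h^{1/3}\ell^C$ can be replaced by $\sqrt{h\ell}$. If moreover $\varphi=g(X_1)$, it can be replaced by $\sqrt h$ in \eqref{e:val}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item[(i)] There is a model with $m=r=3$, $b=0$, a constant convex set $\Theta$, i.i.d.\ bounded innovations and $\epsilon_h=0$ that has the following property. For all small $h$, some $1$-Lipschitz $\varphi_h$ satisfies
\[
\mathsf h(\sD^h(0),\sC(0))\ge\sup_{P\in\sD^h(0)}E^P[\varphi_h]-\sup_{Q\in\sC(0)}E^Q[\varphi_h]\ge\tfrac12h^{1/3}\ell^{-5}.
\]
\item[(ii)] If $m=r=1$, $b=0$ and $\sigma=1$, then $\mathsf h(\sD^h(0),\sC(0))\ge c\sqrt{h\ell}$ for every scheme.
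\end{enumerate}
\end{theorem}

\begin{remark}
Compared with \cite{Criens}, we drop the convexity of $\Theta$ and $\Lambda$ and the continuity of the kernels. In exchange we need quantitative moment conditions; the purely asymptotic conditions of \cite{Criens} allow arbitrarily slow convergence. We have not determined the correct power of $\ell$ in the general case. The example in Theorem~\ref{t:sharp}(i) uses skewed innovations and path-dependent payoffs. The best exponent for symmetric innovations, or for terminal payoffs, may be larger than $1/3$.
\end{remark}

\section{Superhedging Prices and Piecewise Constant Policies}\label{s:app}

In \cite[Proposition~3.1]{Criens}, the robust superhedging price of a claim with a running and a terminal payoff is obtained as the limit of a binomial recursion. The proof there identifies the price and the recursion with worst-case expectations over $\sC(x)$ and $\sD^h(x)$, for Rademacher innovations and $\epsilon_h=0$. If both payoff functions are also Lipschitz, discretizing the payoff costs $O(\sqrt h)$. Hence \eqref{e:val} shows that the recursion has error $O(h^{1/3}\ell^C)$.

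For the second application, let $f:\Lambda\times\R^m\to\R$ satisfy the same assumptions as $b$, and let $g$ be Lipschitz. Put
\[
v(x)=\sup_\alpha E\Big[\int_0^1f(\alpha_t,X_t)\,dt+g(X_1)\Big],\qquad dX_t=b(\alpha_t,X_t)\,dt+\sigma(\alpha_t,X_t)\,dW_t,\quad X_0=x,
\]
where $\alpha$ is progressively measurable. For $1/h\in\mathbb N$, let $v_h$ be the supremum over the controls that are constant on each interval $[kh,(k+1)h)$.

\begin{corollary}
We have $0\le v-v_h\le C\sqrt h$, where $C$ may also depend on $f$ and $g$.
\end{corollary}

\begin{proof}
Add the running payoff as a coordinate. Let $\Pi_h(\lambda,\cdot,\cdot)$ be the transition kernel of $(W,X)$ over time $h$ under the constant action $\lambda$. This is the Gaussian case, with $\epsilon_h\le C\sqrt h$. Every controlled process has its law in $\sC$, and every feedback chain comes from a piecewise constant control. Now apply Theorem~\ref{t:main}(ii).
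\end{proof}

\section{Gaussian Completion and Embedding}\label{s:tools}

Put $L=\ell^6$ and $N=\lceil1/h\rceil$. We write $A\lesssim B$ for $A\le C\ell^CB$, and $\preceq$ for the order of symmetric matrices. A quantity is \emph{negligible} if it is at most $Ce^{-c\ell^2}$. Probability spaces are extended when needed, and choices are made measurably by the usual selection theorems.

Continuous martingales below start at zero and live on bounded time intervals. Without a time index, $M$, $\br M$ and $\br{M,M'}$ denote \emph{terminal} values.

\begin{lemma}\label{l:gauss}
Let $I^1,\dots,I^k$ be continuous $\R^m$-valued martingales with bounded brackets, for a filtration with initial $\sigma$-field $\cK^0$. Put $\cK^i=\cK^0\vee\sigma(I^1,\dots,I^i)$. Suppose that $\br{I^i,I^j}=0$ for $i\ne j$ and that $\br{I^i}$ is $\cK^{i-1}$-measurable. Then $I^i\sim\cN(0,\br{I^i})$ given $\cK^{i-1}$.
\end{lemma}

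\begin{proof}
We use induction on $k$. For $u\in\R^m$, change the measure by the density $\mathcal E=\exp(u\cdot I^k-\frac12u\cdot\br{I^k}u)$. This does not affect $\cK^0$. By Girsanov's theorem, the processes $I^i_t-\br{I^i,I^k}_tu$, $i<k$, are martingales under the new measure. They have the same terminal values and brackets as the $I^i$. By the induction hypothesis, the two measures therefore agree on $\cK^{k-1}$. Thus $E[\mathcal E\mid\cK^{k-1}]=1$ for all $u$.
\end{proof}

The next lemma withdraws a martingale from a Gaussian stock.

\begin{lemma}\label{l:draw}
Let $G\sim\cN(0,\Sigma)$ given $\cF$, with $\Sigma$ bounded. Let $\mathsf p$ be an $\cF$-measurable law of a random element $\Xi$ of a Polish space, which carries a continuous martingale $M$ with $\br M\preceq\Sigma$. Using one further independent uniform variable, one can construct $\Xi$ with conditional law $\mathsf p$ given $\cF$, such that
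\[
G-M\sim\cN(0,\Sigma-\br M)\quad\text{given }\cF\vee\sigma(\Xi).
\]
\end{lemma}

\begin{proof}
Work conditionally on $\cF$. Take $\Xi'\sim\mathsf p$, and continue its martingale $M'$ by a Brownian motion with total covariance $\Sigma-\br{M'}$, driven by independent noise. By Lemma~\ref{l:gauss}, the terminal value $G'$ has law $\cN(0,\Sigma)$. Draw $\Xi$ from the conditional law of $\Xi'$ given $G'=G$.
\end{proof}

\begin{lemma}\label{l:embed}
An innovation $\eta$ can be realized jointly with a continuous martingale $\zeta$ on $[0,1]$, such that $\zeta$ is a standard Brownian motion on $[0,1/L]$ and
\[
E\br\zeta=\Id,\qquad\tr\br\zeta\le L,\qquad E|\zeta-\eta|^2\le h^{10}.
\]
\end{lemma}

\begin{proof}
Truncating $\eta$ at $\ell^2$ and standardizing again causes a negligible error in $L^2$. So we may assume that its law $\nu$ is supported in $\{|u|\le2\ell^2\}$.

Let $B$ be a Brownian motion. Put $z=B_{1/L}$ if $|B_{1/L}|\le1/(2\ell^2)$, and $z=0$ otherwise, which has negligible probability. Use $B_1-B_{1/L}$ to draw $\eta$ from the probability measure $(1+z\cdot u)\,\nu(du)$, whose mean is $z$. Since $Ez=0$, we have $\eta\sim\nu$.

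The continuous martingale $\beta_t=E[\eta\mid B_s,s\le t]-z$, $t\ge1/L$, is bounded by $3\ell^2$. The energy inequality gives $E(\tr\br\beta)^p\le p!\,(C\ell^4)^p$, so $\tr\br\beta>L/4$ has negligible probability. Stop $\beta$ when the trace of its bracket reaches $L/4$, and call the result $\beta'$. The matrix $A=(1-1/L)^{1/2}(E\br{\beta'})^{-1/2}$ differs negligibly from $\Id$. Let $\zeta_t=B_t$ for $t\le1/L$, and $\zeta_t=B_{1/L}+A\beta'_t$ afterwards.
\end{proof}

\begin{lemma}\label{l:gron}
Consider a feedback chain started at $y$, with actions $\lambda_k$ and innovations $\eta_k$. Let $w_k\in\R^m$ be a function of $Y_0,\dots,Y_k$, and put
\[
Z_k=x+\sum_{i<k}\big(h\,b(\lambda_i,w_i)+\sqrt h\,\sigma(\lambda_i,w_i)\eta_i\big).
\]
Then $E\max_{k\le N}|X^h_{kh}-Z_k|^2\le Ce^2+Ch\sum_{k<N}E[|Z_k-w_k|^2\wedge1]$.
\end{lemma}

\begin{proof}
Doob's inequality gives $E\max_{k\le N}|\sum_{i<k}\rho_i|^2\le C\epsilon_h^2$. The coefficients at $X^h_{ih}$ and at $w_i$ differ by at most $C|X^h_{ih}-Z_i|+C(|Z_i-w_i|\wedge1)$. Conclude with the inequalities of Doob and Gronwall.
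\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

We say that a feedback chain started at $y$ and a process $X$ with law in $\sC(x)$ are \emph{close} if
\[
E\max_{k\le N}|X^h_{kh}-X_{kh}|^2\le C(h^{2/3}\ell^C+e^2).
\]
In the Gaussian case we require instead
\[
E\max_{k\le N}|X^h_{kh}-X_{kh}|^2\le C(h\ell+e^2),\qquad\max_{k\le N}E|X^h_{kh}-X_{kh}|^2\le C(h+e^2).
\]
Since $X$ has bounded characteristics, its squared distance from its own linear interpolation has mean at most $Ch\ell$ in the uniform norm, and at most $Ch$ at a fixed time. Theorem~\ref{t:main} therefore follows from Propositions~\ref{p:up} and~\ref{p:low}.

\subsection{The Upper Part}

\begin{proposition}\label{p:up}
Every feedback chain started at $y$ can be coupled with a close process whose law is in $\sC(x)$.
\end{proposition}

\begin{proof}
Put $\sigma_k=\sigma(\lambda_k,X^h_{kh})$ and $a_k=\sigma_k\sigma_k^*$. Steps 1 and 2 are not needed in the Gaussian case.

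\emph{Step 1: Feedback.} Let $\mu=h^{2/3}$ and $\gamma=L^2h/\mu^2$, so that $\gamma\mu L=L^3h^{1/3}\le1$. Realize each $\eta_k$, given the past, jointly with $\zeta_k$ from Lemma~\ref{l:embed}. Define $F_0=0$ and
\[
\tilde\sigma_k=(\Id+\gamma F_k)\sigma_k,\qquad F_{k+1}=F_k+h\big(a_k-\tilde\sigma_k\br{\zeta_k}\tilde\sigma_k^*\big).
\]
Once $\|F_k\|>\mu L$, use instead $\tilde\sigma_k=\sigma_k$ and an independent Brownian motion $\zeta_k$. This freezes $F$, so that always $\|F_k\|\le2\mu L$.

We claim that freezing has negligible probability. Before it occurs, put $H=\pm F_k/\mu$ and $\Delta=\pm(F_{k+1}-F_k)/\mu$, with the same sign. Then $\|\Delta\|\le1$ and, writing $E_k$ for the conditional expectation given the past,
\[
E_k\Delta=-h\gamma(Ha_k+a_kH+\gamma F_ka_kH),\qquad E_k\Delta^2\preceq Ch\gamma(a_k+\tilde\sigma_k\tilde\sigma_k^*).
\]
We use the Golden--Thompson inequality $\tr e^{H+\Delta}\le\tr(e^He^\Delta)$, the bound $e^\Delta\preceq\Id+\Delta+\Delta^2$, and the fact that $F_k$ commutes with $H$. They give
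\[
E_k\tr e^{H+\Delta}-\tr e^H\le h\gamma\tr\big(a_ke^H(C\Id-(2\Id+\gamma F_k)H)\big)\le Ch\gamma.
\]
The last step holds because $e^u(C-su)$ is bounded above for $u\in\R$ and $s\in[1,3]$. Hence $E\tr e^{\pm F_N/\mu}\le m+C\gamma$, and Markov's inequality proves the claim. By Doob's inequality,
\begin{equation}\label{e:up1}
E\max_{k\le N}\Big|\sqrt h\sum_{i<k}(\tilde\sigma_i\zeta_i-\sigma_i\eta_i)\Big|^2\le C(\gamma\mu L)^2\lesssim h^{2/3}.
\end{equation}

\emph{Step 2: The stock.} We rebuild the chain and the $\zeta_k$, with unchanged joint law, together with a Brownian motion $W$. Let $\cF_k$ be generated by the first $k$ transitions and their martingales $\zeta_i$. Start with $G_0\sim\cN(0,3\mu L\Id)$, and suppose that $G_k\sim\cN(0,3\mu L\Id+F_k)$ given $\cF_k$.

Draw the increments of $W$ on $[kh,(k+1)h]$ independently of everything so far. Then apply Lemma~\ref{l:draw} to $G_k+\sigma_k(W_{(k+1)h}-W_{kh})$, with $\Xi$ the next transition together with $\zeta_k$, and with $M=\sqrt h\,\tilde\sigma_k\zeta_k$. This is allowed because $\|\br M\|\le ChL\le\mu L$. The vector
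\[
G_{k+1}=G_k+\sigma_k(W_{(k+1)h}-W_{kh})-\sqrt h\,\tilde\sigma_k\zeta_k
\]
has law $\cN(0,3\mu L\Id+F_{k+1})$ given $\cF_{k+1}$. Thus $E\max_k|G_k|^2\le C\mu L\ell$, and \eqref{e:up1} gives
\begin{equation}\label{e:up2}
E\max_{k\le N}\Big|\sum_{i<k}\sigma_i\big(W_{(i+1)h}-W_{ih}-\sqrt h\,\eta_i\big)\Big|^2\lesssim h^{2/3}.
\end{equation}

\emph{Step 3: The diffusion.} In the Gaussian case, define $W$ by interpolating the increments $\sqrt h\,\eta_k$ with independent Brownian bridges. The left side of \eqref{e:up2} then vanishes. In both cases, $W$ is a Brownian motion in a filtration in which $\lambda_k$ and $X^h_{kh}$ are known at time $kh$.

Let $X$ solve $dX_t=b(\lambda_k,X_t)\,dt+\sigma(\lambda_k,X_t)\,dW_t$ for $kh\le t<(k+1)h$, with $X_0=x$, and use a constant action after time $Nh$. The characteristics of $X$ in its own filtration are conditional expectations of these coefficients, so its law is in $\sC(x)$.

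Let $X'$ be defined like $X$, but with the coefficients evaluated at $X^h_{kh}$. Then $X'_{kh}-X^h_{kh}$ equals $x-y-\sum_{i<k}\rho_i$ plus the sum in \eqref{e:up2}. Gronwall's lemma gives
\[
E\sup_{t\le Nh}|X_t-X'_t|^2\le Ch+C\max_{k\le N}E|X'_{kh}-X^h_{kh}|^2,
\]
and the claim follows.
\end{proof}

\subsection{The Lower Part}

\begin{proposition}\label{p:low}
For every $Q\in\sC(x)$, a process $X\sim Q$ can be coupled with a close feedback chain started at $y$.
\end{proposition}

In the Gaussian case put $n=1$. Otherwise let $n$ be the power of two with $n^3\le1/h<8n^3$. Put $\delta=nh$, and let $J$ be a multiple of $n$ with $2\le J\delta\le3$.

An \emph{order} is a pair $o=(\lambda,z)\in\Lambda\times\R^m$. It asks the chain to make $n$ steps with action $\lambda$, not necessarily in a row. We call these steps \emph{jobs}. A job with innovation $\eta$ has the \emph{yield} $\sigma(o)\eta$. The next result converts yields into exactly Gaussian \emph{deliveries} $D_j$.

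\begin{proposition}\label{p:supply}
Let $\cS$ be an initial $\sigma$-field, and let each order $o_j$, $j\le J$, be a function of $\cS$ and $D_1,\dots,D_{j-1}$. Suppose that each job's innovation is standardized and satisfies the moment bound of Standing Assumption~\ref{sa2}, conditionally on the entire past. Then the jobs can be executed in rounds, with round $j$ producing $D_j$ by means of extra randomness, so that the following hold.
\begin{enumerate}
\item[(a)] The list of jobs in round $j$ is a function of $o_1,\dots,o_j$ and contains at least $n/2$ jobs. After each round, the number of jobs ordered but not yet executed is $\lesssim n$.
\item[(b)] Given $\cS,D_1,\dots,D_{j-1}$, we have $D_j\sim\cN(0,V_j)$. Here $V_j$ is a function of $o_1,\dots,o_j$, and $\|\sum_{i\le j}(V_i-n\,a(o_i))\|\lesssim n$.
\item[(c)] If $\mathsf y_j$ is the total yield of the first $j$ rounds, then $E\max_j|\mathsf y_j-\sum_{i\le j}D_i|^2\lesssim n$.
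\end{enumerate}
\end{proposition}

This is proved in Section~\ref{s:supply}. In the Gaussian case it is trivial: execute each job at once and deliver its yield. Then no job waits, and the errors in (b) and (c) vanish.

\begin{proof}[Proof of Proposition~\ref{p:low}]
\emph{Step 1: Orders as functions of the path.} Under $Q$, choose predictable probability measures $\mu_t$ on $\Lambda$ such that the characteristics of $X$ have densities $\int(b,a)(\lambda,X_t)\,\mu_t(d\lambda)$. Let $M$ be the martingale part of $X$. On $\Lambda\times\R^m$, define
\[
\gamma_j=\frac1\delta\int_{(j-1)\delta}^{j\delta}\mu_t\otimes\delta_{X_t}\,dt,\qquad\phi(\lambda,z)=\big(1,b(\lambda,z),a(\lambda,z),z,|z|^2\big),
\]
where $\delta_{X_t}$ is a Dirac mass. Let $d$ be the number of components of $\phi$.

Fix an action $\lambda_*$, let $o_1=(\lambda_*,x)$, and let $\pi_0$ put mass $d$ at $o_1$. Given a measure $\pi_{j-1}$ of mass $d$, Carath\'eodory's theorem provides a measure with at most $d$ atoms and the same $\phi$-integral as $\pi_{j-1}+\gamma_j$. Its mass is $d+1$, so some atom $o_{j+1}=(\lambda_{j+1},z_{j+1})$ has mass at least one. Remove unit mass there to obtain $\pi_j$.

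The $\phi$-integrals telescope. Therefore
\begin{equation}\label{e:track}
\Big|\delta\sum_{i\le j}b(o_i)-(X_{j\delta}-x-M_{j\delta})\Big|+\Big\|\delta\sum_{i\le j}a(o_i)-\br M_{j\delta}\Big\|\le C\delta.
\end{equation}
Put $p_j=E\int|z-X_{j\delta}|^2\,d\pi_j$. Since $\phi$ contains $1$, $z$ and $|z|^2$, we have
\[
p_j+E|z_{j+1}-X_{j\delta}|^2=E\int|z-X_{j\delta}|^2\,d(\pi_{j-1}+\gamma_j)\le(1+C\delta)p_{j-1}+C\delta.
\]
Summation and Gronwall's lemma give
\begin{equation}\label{e:tags}
\sum_{j\le J+1}E|z_j-X_{(j-1)\delta}|^2\le C.
\end{equation}
Finally, round each $z_j$ to $h\mathbb Z^m$. For each grid point fix at most $h^{-C}$ actions whose values of $(b,\sigma)$ form an $h$-net of all possible values there, and round $\lambda_j$ accordingly. This preserves \eqref{e:track} and \eqref{e:tags}.

\emph{Step 2: The stock.} Let $S\ge\delta$ be a deterministic bound for $h$ times the norm in (b). Thus $S\lesssim\delta$, and $S=h$ in the Gaussian case. Let $\cS$ be generated by $G_0\sim\cN(0,C_1S\Id)$, with $C_1$ large, and by independent uniform variables. We build $X\sim Q$ block by block so that, given its path up to time $j\delta$,
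\[
G_j:=G_0+\sqrt h\sum_{i\le j}D_i-M_{j\delta}\sim\cN\Big(0,\ C_1S\Id+h\sum_{i\le j}V_i-\br M_{j\delta}\Big).
\]
Suppose this holds for $j-1$. The path so far determines $o_j$, and round $j$ delivers $D_j$. By (b) and \eqref{e:track}, the vector $G_{j-1}+\sqrt hD_j$ is conditionally centered Gaussian, with covariance at least $\frac12C_1S\Id$. This dominates the bracket of the next block of $M$. Lemma~\ref{l:draw} now produces the next block of $X$, as a function of $\cS$ and $D_1,\dots,D_j$. The uniform variable used here is independent of $G_{j-1}$, $D_j$ and the path so far, again by (b).

With \eqref{e:track}, the errors $r_j=X_{j\delta}-x-\sum_{i\le j}(\delta b(o_i)+\sqrt hD_i)$ satisfy
\begin{equation}\label{e:rj}
\max_jE|r_j|^2\le CS,\qquad E\max_j|r_j|^2\le CS\ell.
\end{equation}

\emph{Step 3: Removing the randomization.} The orders depend on extra randomness, which a feedback chain may not use. We let the chain read them off its own path.

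Suppose that its history $\omega$ after round $j-1$ determines orders $o'_1,\dots,o'_j$, where $o_1'=o_1$. By (a), these determine the actions of round $j$, and hence the law $\mathsf q_\omega$ of the next segment of the chain. As long as no failure has been declared, we will have $o'_i=o_i$. We then run round $j$ of Proposition~\ref{p:supply} on a \emph{trial} segment $\xi\sim\mathsf q_\omega$. This gives $D_j$ and then $o_{j+1}$. Let $\chi(\xi)$ be the total yield of $\xi$, rounded to $h^2\mathbb Z^m$. Let $\mathsf p_\omega$ be the conditional law of $(\chi(\xi),o_{j+1})$, given $\omega$ and no earlier failure.

The bounded fourth moment shows that the atoms of an innovation have mass at most $1-c$. So the atoms of $\mathsf q_\omega$ have mass at most $\kappa=(1-c)^{n/2}$, and we can take $\kappa=0$ in the Gaussian case. Order each level set of $\chi$ through a Borel embedding into $[0,1]$, and cut it into consecutive intervals. This gives a function $f_\omega$ for which the law of $(\chi,f_\omega)$ under $\mathsf q_\omega$ matches each point mass of $\mathsf p_\omega$ up to $\kappa$.

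By a maximal coupling, draw the \emph{actual} segment $\xi'\sim\mathsf q_\omega$ so that
\[
(\chi(\xi'),f_\omega(\xi'))=(\chi(\xi),o_{j+1})
\]
with the largest possible probability, and declare a failure otherwise. Put $o'_{j+1}=f_\omega(\xi')$. After a failure, the chain keeps drawing from $\mathsf q_\omega$ and applying $f_\omega$, while Proposition~\ref{p:supply} is fed with independent Gaussian innovations.

In all cases $\xi'\sim\mathsf q_\omega$ given $\omega$, so we have constructed a feedback chain. There are at most $h^{-C}$ pairs $(\chi,(\lambda,z))$ with $|\chi|+|z-x|\le h^{-50}$. By \eqref{e:tags} and Chebyshev's inequality, the other pairs have probability at most $Ch^{90}$ in each round. A failure therefore has probability at most $CJ(h^{-C}\kappa+h^{90})\le h^{50}$.

\emph{Step 4: The distance.} Define $Z$ as in Lemma~\ref{l:gron}, with $(\lambda_k,w_k)$ the order to which step $k$ belongs. The fourth moments of the maxima of $|Z-x|$ and $|X-x|$ are bounded. So failures contribute at most $Ch^{25}$ to the expectations below, and we disregard them.

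In the Gaussian case, $Z_j-X_{jh}=-r_j+O(h)$, and step $j$ belongs to order $j+1$. The claim follows from \eqref{e:tags}, \eqref{e:rj} and Lemma~\ref{l:gron}.

In general, let $N_j$ be the number of steps in the first $j$ rounds. By (a), $|hN_j-j\delta|\lesssim\delta$, and in particular $N_J\ge N$. By (a), (c) and \eqref{e:rj}, we have $E\max_j|Z_{N_j}-X_{j\delta}|^2\lesssim\delta$. Bernstein's inequality shows that the largest squared oscillation of $Z$ or $X$ over time windows of length $\lesssim\delta$ has mean $\lesssim\delta$. Hence
\begin{equation}\label{e:ZX}
E\max_{k\le N_J}|Z_k-X_{kh}|^2\lesssim\delta.
\end{equation}
The variable $\Upsilon=\max_{i<j\le J}|X_{j\delta}-X_{i\delta}|^2/((j-i)\delta)$ satisfies $E\Upsilon\lesssim1$. If step $k$ belongs to order $i$ and is executed in round $j$, then
\[
|Z_k-w_k|^2\le3|Z_k-X_{j\delta}|^2+3\Upsilon\delta(j-i+1)+3|X_{(i-1)\delta}-z_i|^2.
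\]
By (a), the sum of $j-i+1$ over all executed jobs is $\lesssim nJ\le3/h$. Together with \eqref{e:ZX} and \eqref{e:tags}, this gives $h\sum_{k<N}E[|Z_k-w_k|^2\wedge1]\lesssim\delta$. Since $\delta\le h^{2/3}$, Lemma~\ref{l:gron} and \eqref{e:ZX} complete the proof.
\end{proof}

\section{Proof of Proposition~\ref{p:supply}}\label{s:supply}

The idea is as follows. A group of jobs becomes Gaussian when its bracket is completed. The noise for this completion comes from a few reserved jobs, which are executed afterwards. What is left of the reserved jobs is completed in turn on the next dyadic scale. At the top scale, the leftover is fed slowly into later deliveries.

Each job takes one unit of an auxiliary time, during which we run its martingale $\zeta$ from Lemma~\ref{l:embed}. Put $\sigma_j=(\sigma(o_j),n^{-2}\Id)$, and append an independent $m$-dimensional Brownian motion to each $\zeta$. There are at most $Cn^3$ jobs, so the added noise has total variance at most $C/n$ and does not affect (b) or (c). Now $a_j=\sigma_j\sigma_j^*$ satisfies $n^{-4}\Id\preceq a_j\preceq C\Id$.

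\emph{Step 1: Reserves.} Divide $\{1,\dots,J\}$ into \emph{periods} of $n$ consecutive indices. The dyadic subintervals of a period are called \emph{nodes}. The singletons are \emph{leaves}, and the period itself is the \emph{root}.

For a node $v$ and $j\in v$, define recursively
\[
R^v_j=\sum_{i\in v,\,i\le j}k^v_ia_i,\qquad t^v_j=\tr\big((R^v_j)^{-1}a_j\big),
\]
where $k^v_j$ is the least positive integer for which $L^7n\,t^v_j\le k^v_j$. We reserve $k_j^v$ jobs of order $j$ for the node $v$, and write $R^v$ for the final value of $R^v_j$.

Since $t^v_j\le m/k^v_j$, we have $k^v_j\le1+\sqrt{mL^7n}$. So at most $n/4$ jobs of each order are reserved. Reducing $k_j^v\ge2$ by one at most doubles $t_j^v$, so minimality gives $k^v_j\le1+2L^7n\,t^v_j$. For every index of $v$ but the first, $k^v_jt^v_j\le\log\det R^v_j-\log\det R^v_{j-1}$. Hence $\sum_{j\in v}k^v_jt^v_j\le C\ell$. Using also $\sum_jk_j^v\le(n\sum_j(k_j^v)^2)^{1/2}$, we conclude that
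\begin{equation}\label{e:res}
n\sum_{j\in v}(t^v_j)^2\le C\ell L^{-7},\qquad\sum_{j\in v}k^v_j\le\sum_{j\in v}(k^v_j)^2\lesssim n.
\end{equation}

In round $j$ we first execute the unreserved jobs of order $j$. Then we \emph{close} the nodes that end at $j$, from the smallest to the largest, by executing their reserved jobs. At any time only $O(\ell)$ nodes have waiting jobs, so (a) follows from \eqref{e:res}.

\emph{Step 2: Fluctuations of the brackets.} Let $F^v$ be the running sum of $\sigma_i(\br\zeta-\Id)\sigma_i^*$ over the jobs executed from the first round of $v$ until $v$ is closed. Here $i$ is the order of the job, and it always lies in $v$. In round $j$ put
\[
\Psi^v=(R^v_j)^{-1/2}F^v(R^v_j)^{-1/2}.
\]
Its Hilbert--Schmidt norm $|\Psi^v|$ does not increase when $R^v_j$ is updated. A job of order $i$ adds a conditionally centered term of norm at most $Lt^v_i\le L^{-6}$.

The function $\psi(u)=\exp\sqrt{1+L^4|u|^2}$ has Hessian bounded by $2L^4\psi$, and its logarithm is $L^2$-Lipschitz. By Taylor's formula, such a job multiplies $\psi(\Psi^v)$ by at most $1+CL^6(t^v_i)^2$ in conditional mean. By \eqref{e:res}, the product of all these factors is bounded. The supermartingale inequality shows that $|\Psi^v|$ ever exceeds $1/(4L)$ with probability at most $Ce^{-L/4}$.

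If this happens for any node, we use from then on Brownian motions $\zeta$ that are independent of the innovations. This freezes all $F^v$. The event has negligible probability, so by Doob's inequality it suffices to prove (c) with the yields replaced by the vectors $\sigma_i\zeta$.

Put $\alpha=1/(2L)$. Let $F^v_-$ and $F^v_+$ be the values of $F^v$ just before and just after the jobs reserved for $v$. We have arranged that always
\begin{equation}\label{e:F}
-\alpha R^v\preceq F^v_\pm\preceq\alpha R^v.
\end{equation}

\emph{Step 3: Gaussian items.} Let $M^v$ be the martingale $\sum\sigma_i\zeta$ over the jobs reserved for $v$. Let $M^v_0$ be the part of it that accrues during the Brownian phases of length $1/L$. Then
\[
\br{M^v}=R^v+F^v_+-F^v_-,\qquad\br{M^v_0}=2\alpha R^v.
\]
The matrix $\Delta^v=\alpha R^v-F^v_-$ is known before these jobs start, and $0\preceq\Delta^v\preceq2\alpha R^v$ by \eqref{e:F}. While they are executed, run a Brownian motion $\nu^v$, driven by independent noise, with total covariance $\Delta^v-\Delta^v(2\alpha R^v)^{-1}\Delta^v$. Split $M^v$ into
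\[
T^v=\Delta^v(2\alpha R^v)^{-1}M^v_0+\nu^v,\qquad U^v=M^v-T^v.
\]
Since $\br{T^v}=\br{T^v,M^v}=\Delta^v$, we get
\begin{equation}\label{e:U}
\br{T^v,U^v}=0,\qquad\br{U^v}=(1-\alpha)R^v+F^v_+\preceq R^v.
\end{equation}

If $v$ has children $v'$ and $v''$, define its \emph{item} by $I^v=U^{v'}+U^{v''}+T^v$. As $F^v_-=F^{v'}_++F^{v''}_+$, the fluctuations cancel:
\[
\br{I^v}=(1-\alpha)(R^{v'}+R^{v''})+\alpha R^v.
\]
For a leaf $v=\{j\}$, let $I^v$ be $T^v$ plus the martingale of the unreserved jobs of order $j$. Then $\br{I^v}=s_ja_j$, where $s_j\in[n/2,n]$ is the number of unreserved jobs plus $\alpha k^v_j$.

At the end of the period, the martingale $U$ of the root is left over. Write $R$ and $k_j$ for the root's $R^v$ and $k_j^v$. Continue $U$ by an auxiliary Brownian motion $\nu$ with total covariance $R-\br U$, and regard $U+\nu$ as the last item.

Distinct items have zero terminal covariation. Indeed, their constituents move during disjoint time intervals, except for the pairs in \eqref{e:U}. The bracket of each item is a function of the orders received when it is finished. By Step 4, these orders are functions of the earlier items and of the history before the period. Lemma~\ref{l:gauss} now gives:
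\begin{equation}\label{e:item}
\text{each item }I\text{ has conditional law }\cN(0,\br I)\text{ given }\cK.
\end{equation}
Here $\cK$ is generated by the history before the period, including $\cS$, and by the earlier items.

\emph{Step 4: Deliveries.} The items of non-leaf nodes are delivered unchanged. The leaf items are modified so as to absorb the leftovers of earlier periods.

We keep a vector $g$ and matrices $0\preceq\Gamma\preceq\Sigma$, all initially zero, where $\Sigma$ is a function of the orders. Let $\cP\subset\cK$ be generated by $\cS$, the non-leaf items $I^v$ so far, and the vectors $O$ defined below. All past deliveries and orders will be $\cP$-measurable. We maintain the following invariant:
\begin{equation}\label{e:inv}
\text{a fresh sample }G\text{ from }\cN(g,\Gamma)\text{ has law }\cN(0,\Sigma)\text{ given }\cP.
\end{equation}
By \eqref{e:item}, adding a non-leaf item to $\cP$ preserves \eqref{e:inv}. At the end of a period we update
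\[
g\leftarrow g+U,\qquad\Gamma\leftarrow\Gamma+R-\br U,\qquad\Sigma\leftarrow\Sigma+R.
\]
This preserves \eqref{e:inv} as well, as one sees by considering $G+U+\nu$.

For the leaves, use \eqref{e:res} to fix a number $\theta\lesssim n$ that bounds $\sum_jk_j(1+\|a_j\|)$ in every period. At the leaf $\{j\}$ define the commuting matrices
\[
A=\big((s_j-\alpha k_j)a_j\big)^{1/2},\qquad B=B_j=k_ja_j/\theta,\qquad H=A^{-1}B.
\]
The vector $\xi=(s_ja_j)^{-1/2}I^{\{j\}}$ is standard normal given $\cK$. Put
\[
O=Hg+(\Id+H\Gamma H)^{1/2}\xi,\qquad d_j=(\Sigma H+A)(\Id+H\Sigma H)^{-1}O.
\]
We deliver $d_j$ and update
\begin{gather*}
g\leftarrow g+(\Gamma H+A)(\Id+H\Gamma H)^{-1/2}\xi-d_j,\qquad\Gamma\leftarrow\Phi(\Gamma),\qquad\Sigma\leftarrow\Phi(\Sigma),\\
\text{where}\quad\Phi(\Sigma)=(\Id-B)\big(\Sigma-\Sigma H(\Id+H\Sigma H)^{-1}H\Sigma\big)(\Id-B).
\end{gather*}
The middle factor equals $(\Sigma^{-1}+H^2)^{-1}$ for invertible $\Sigma$. So $\Phi$ is monotone, and $\Gamma\preceq\Sigma$ is preserved.

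To check \eqref{e:inv}, note that, given $\cK$, the vector $O$ has the law of $\xi'+HG$ with an independent standard normal $\xi'$. In this representation put
\[
G^+=G+A\xi'=(\Id-B)G+AO.
\]
Gaussian conditioning shows that $G^+-d_j$ is normal with the updated parameters $(g,\Gamma)$ given $\cK$ and $O$. By \eqref{e:inv} and the same computation, $d_j=E[G^+\mid\cP,O]$, and $G^+-d_j\sim\cN(0,\Phi(\Sigma))$ given $\cP$ and $O$. This is \eqref{e:inv} after the update. It also shows that
\begin{equation}\label{e:dj}
d_j\sim\cN\big(0,\Sigma+A^2-\Phi(\Sigma)\big)\quad\text{given }\cP.
\end{equation}
Let $D_j$ be the sum of $d_j$ and the non-leaf items $I^v$ finished in round $j$. By \eqref{e:item} and \eqref{e:dj}, it has the Gaussian property in (b).

\emph{Step 5: We always have $\Sigma\preceq4\theta\Id$.} Suppose this holds at the start of a period, whose indices we call $1,\dots,n$. As $\Phi(\Sigma)\preceq(\Id-B)\Sigma(\Id-B)$, the bound persists during the period. After the final update,
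\[
\Sigma\preceq4\theta\,\mathsf B\mathsf B^*+R,\qquad\mathsf B=(\Id-B_n)\cdots(\Id-B_1).
\]
Given $u\in\R^m$, put $u_n=u$, $u_{j-1}=(\Id-B_j)u_j$ and $q^2=\sum_ju_j\cdot B_ju_j$. Then $q^2\le|u|^2-|\mathsf B^*u|^2$. Since $\sum_j\|B_j\|\le1$, the Cauchy--Schwarz inequality gives $|u-u_j|\le q$. Consequently
\[
u\cdot Ru/\theta=\sum_ju\cdot B_ju\le(2q)^2\le4(|u|^2-|\mathsf B^*u|^2).
\]
This says that $4\theta\,\mathsf B\mathsf B^*+R\preceq4\theta\Id$.

\emph{Step 6: The bounds in (b) and (c).} Consider the end of round $j$. Call a closed node \emph{maximal} if it is a root or its parent is not yet closed. There are $O(\ell)$ maximal nodes that are not roots. By induction over the nodes, the sum of $a_i$ over the executed jobs equals
\[
\sum_{v\text{ closed}}\br{I^v}+(1-\alpha)\sum_{v\text{ maximal}}R^v.
\]
On the other hand, \eqref{e:dj} telescopes to
\[
\sum_{i\le j}V_i=\sum_{v\text{ closed}}\br{I^v}-\alpha\sum_{i\le j}k_ia_i+\sum_{\text{closed roots}}R-\Sigma.
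\]
In each completed period $\sum_ik_ia_i=R$, so these periods cancel exactly in the difference of the two expressions. The remaining terms and the waiting jobs have total norm $\lesssim n$, by \eqref{e:res} and Step 5. This proves (b).

For (c), put
\[
e_j=\big[(\Gamma H+A)(\Id+H\Gamma H)^{-1/2}-(s_ja_j)^{1/2}\big]\xi,
\]
with the quantities of the leaf $\{j\}$ before the update. These are martingale differences by \eqref{e:item}. Since $\|H\|\le Ck_j/(\theta\sqrt n)$, $\|\Gamma\|\le4\theta$ and $k_j\le\theta$, the matrix in brackets has norm at most $Ck_j/\sqrt n$. There are at most $Cn$ periods, so \eqref{e:res} gives $\sum_jE|e_j|^2\lesssim n$. By construction,
\[
\sum_{\text{executed jobs}}\sigma_i\zeta-\sum_{i\le j}D_i=g-\sum_{i\le j}e_i+\sum_{v\text{ maximal, not a root}}U^v.
\]
By \eqref{e:inv} and Step 5, $Ee^{u\cdot g}\le e^{2\theta|u|^2}$ at all times. Each $U^v$ is a continuous martingale with bracket $\lesssim n$, by \eqref{e:res} and \eqref{e:U}. Union bounds for these two kinds of terms, and Doob's inequality for $\sum_ie_i$, prove (c). \qed

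\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

For (ii), note that $\sC(0)$ contains only the law of a Brownian motion $W$. The variables $W_{(k+1/2)h}-\frac12(W_{kh}+W_{(k+1)h})$ are i.i.d.\ $\cN(0,h/4)$. Any path that is linear between grid points has uniform distance from $W$ at least half the largest of their absolute values on $[0,1]$. This maximum has mean at least $c\sqrt{h\ell}$.

We turn to (i). Let $\Lambda$ be the product of two closed unit balls in $\R^3$, let $b=0$, and let $\sigma(\lambda)$ have the rows $\mathbf e_1,\lambda^2,\lambda^3$, where $\mathbf e_1=(1,0,0)$. The covariances form the convex set $\{a\succeq0:a_{11}=1,\ a_{22}\le1,\ a_{33}\le1\}$. Take $\rho=0$, and let the coordinates of $\eta$ be independent copies of a variable $\xi$ with $P(\xi=2)=1/5$ and $P(\xi=-1/2)=4/5$. Then
\begin{equation}\label{e:xi}
E\xi=0,\qquad\xi^2=1+\tfrac32\xi,\qquad\xi^3=\tfrac32+\tfrac{13}4\xi.
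\end{equation}
The first coordinate of the chain is a skewed random walk $M$. We use the second to record a cubic functional of $M$, and the third to announce the values of $M$. A continuous process that imitates the chain must make its announcements in a non-anticipating way, and this is incompatible with the skewness.

Put $\eps=h^{1/3}\ell^{-5}$. A \emph{slot} consists of $\lceil\eps^2\ell^2/h\rceil$ steps. A \emph{block} consists of $\lceil2\ell\rceil$ slots and has duration $\delta\asymp\eps^2\ell^3$. Put $\tau=\delta\lfloor\eps/\delta\rfloor\asymp\eps$. For $p\in\mathbb Z_+$ and $t=p\tau+s$ with $0<s\le\tau$, define
\[
U_t=M_t-M_{p\tau},\qquad Y_t=Y_{p\tau}+U_t^2-s,\qquad\Phi_t=\Phi_{p\tau}+U_t^3-3sU_t+3Y_{p\tau}U_t,
\]
with $U_0=Y_0=\Phi_0=0$. On the grid $\delta\mathbb Z_+$, these depend only on the values of $M$ on that grid.

\emph{Step 1: The chain.} By \eqref{e:xi}, for $t\in h\mathbb Z_+$,
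\[
\Phi_{t+h}-\Phi_t=\tfrac32h^{3/2}+\beta_t(M_{t+h}-M_t),\qquad\beta_t=3Y_t+\tfrac92\sqrt h\,U_t+\tfrac14h,
\]
where $U_t$ is read as zero if $t\in\tau\mathbb Z_+$. Put $B=4\ell\sqrt\tau$. Choose $\lambda^2$ to be $\mathbf e_1$ times $\beta_t/B$ truncated to $[-1,1]$.

The process $Y$ is a martingale with variance at most $C\tau$ up to time $1+h$. By the inequalities of Doob and Azuma, with probability tending to one we have $|U_t|,|Y_t|\le\ell\sqrt\tau$ at all these grid times. On this event no truncation occurs, and
\[
BX^{h,2}_t=\Phi_t-\tfrac32\sqrt h\,t.
\]

The increment of $M$ over a block has at most $\delta/h+1\le1/h$ possible values. Encode it by $\lceil2\ell\rceil$ bits and send it during the next block. To do so, use $\lambda^3=\mathbf e_1$ throughout a slot for the bit one, and $\lambda^3=0$ for the bit zero. Split a slot with bit one into about $\ell^2$ pieces of duration about $\eps^2$. By the central limit theorem, the oscillation of $X^{h,3}$ on the slot exceeds $4\eps$, except with negligible probability.

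Let $P\in\sD^h(0)$ be the resulting law. Let $\mathcal A$ be the finite set of its paths on $[0,1]$ for which the above bounds on $U$ and $Y$ hold and all slots with bit one have oscillation greater than $4\eps$. Then $P(\mathcal A)\to1$.

\emph{Step 2: Decoding.} Let $Q\in\sC(0)$. Under $Q$, $X^1$ is a Brownian motion and $X^2$ is a martingale whose bracket grows at rate at most one. Decode a slot as one if the oscillation of $X^3$ on it exceeds $2\eps$, and as zero otherwise. Assign an arbitrary fixed value to invalid messages.

From now on $t$ runs through $\delta\mathbb Z_+\cap[0,1-\delta]$, whose largest element we call $t_*$. Let $M_t$ denote the decoded value, and define $U,Y,\Phi$ from it. These are adapted to the filtration $\cF_{t+\delta}$, where $(\cF_t)$ is generated by $X$. In this filtration, $W_t=X^1_{t+\delta}$ is a Gaussian random walk and $Z_t=X^2_{t+\delta}$ is a martingale. Put $D_t=W_t-M_t$.

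Let $\omega$ be the largest absolute increment of $X^1$ or $X^2$ over a block in $[0,1]$. Uniformly in $Q$, we have $\|\omega\|_{L^3}\le C\sqrt{\delta\ell}$ and $Q(\omega>\ell\sqrt\delta)\to0$. Suppose that $\omega\le\ell\sqrt\delta$ and that $X$ is within distance $\eps$ of a path in $\mathcal A$. Then all messages of that path are decoded correctly, and for all $t$,
\begin{equation}\label{e:good}
|U_t|,|Y_t|\le\ell\sqrt\tau,\qquad|D_t|\le\ell^3\eps,\qquad\big|BZ_t-\Phi_t+\tfrac32\sqrt h\,t\big|\le B\ell^3\eps.
\end{equation}

\emph{Step 3: A martingale that would have to drift.} Put $\mathsf N_0=0$ and, for $t=p\tau+s$ as above,
\[
\mathsf N_t=\mathsf N_{p\tau}+(U_t+D_t)^3-3s(U_t+D_t)-D_{p\tau}^3+3Y_{p\tau}(W_t-W_{p\tau}).
\]
Since $U_t+D_t=D_{p\tau}+W_t-W_{p\tau}$, this is a martingale. Expanding the cube gives
\[
(\mathsf N-\Phi)_t-(\mathsf N-\Phi)_{p\tau}=(3DY+D^3)_t-(3DY+D^3)_{p\tau}+3D_t^2U_t.
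\]
Sum this identity over $p$. The first two terms on the right telescope, and the last occurs at most $1/\tau+1$ times. So, as long as \eqref{e:good} has held up to time $t$, the centered martingale $S=\mathsf N-BZ$ satisfies
\[
\big|S_t-\tfrac32\sqrt h\,t\big|\le C\Big(\ell^4\eps\sqrt\tau+\frac{\ell^7\eps^2}{\sqrt\tau}\Big)\le C\ell^7\eps^{3/2}.
\]

Let $\vartheta$ be the first time at which \eqref{e:good} fails, or $t_*$ if there is none. The increment of $S$ leading to time $\vartheta$, or $S_0$ if $\vartheta=0$, has absolute value at most
\[
C\ell\sqrt\tau\,(\omega+\omega^2+\delta)+\omega^3.
\]
This has mean at most $C\ell^3\eps^{3/2}$. By optional stopping,
\[
0=E^Q[S_\vartheta]\ge\tfrac32\sqrt h\,(t_*-\delta)\,Q(\vartheta=t_*)-C\ell^7\eps^{3/2}.
\]
As $\eps^{3/2}=\sqrt h\,\ell^{-15/2}$, we obtain $Q(\vartheta=t_*)\le C\ell^{-1/2}$. With Step 2, this shows that $Q(\operatorname{dist}(X,\mathcal A)<\eps)\to0$, uniformly over $Q\in\sC(0)$.

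The function $\varphi_h=(\eps-\operatorname{dist}(\cdot,\mathcal A))^+$ is $1$-Lipschitz. It satisfies $E^P[\varphi_h]\ge(1-o(1))\eps$ and $\sup_{Q\in\sC(0)}E^Q[\varphi_h]=o(\eps)$. This proves (i). \qed

\end{document}
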